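\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pZ}{p^0}
\newcommand{\qZ}{q^0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the relativistic entropy dissipation estimate]{A short proof of the entropy dissipation estimate for the relativistic Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Strain and Taskovi\'c that the entropy dissipation of the relativistic Landau equation with Coulomb interactions controls the Fisher information. We first observe that the relativistic kernel dominates one half of the classical kernel for Maxwellian molecules, evaluated at the difference of the velocities. The smaller kernel is smooth and bounded. The estimate then follows by expanding a square, integrating by parts, and applying Jensen's inequality. The constant is given in closed form, and no regularity is assumed of the distribution function.
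\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction to the relativistic Landau equation}

Landau's kinetic equation of 1936 describes Coulomb collisions in a dilute plasma \cite{LP}. Beliaev and Budker \cite{BB} adapted it in 1956 to particles with speeds comparable to that of light. With all physical constants set to one, a particle of momentum $p\in\R^3$ has energy $\pZ=\sqrt{1+|p|^2}$, and a spatially homogeneous distribution $f(t,p)\ge0$ evolves by
\[
\partial_t f=\partial_{p_i}\int_{\R^3}\Phi^{ij}(p,q)\big\{f(q)\,\partial_{p_j}f(p)-f(p)\,\partial_{q_j}f(q)\big\}\,dq .
\]
Repeated indices are summed. Writing $s\eqdef\pZ\qZ-p\cdot q$, the kernel is
\begin{equation}\label{kernel}
\begin{split}
\Phi&\eqdef\frac{s^2}{\pZ\qZ}\,(s^2-1)^{-3/2}\,S,\\
S&\eqdef(s^2-1)I-p\otimes p-q\otimes q+s\,(p\otimes q+q\otimes p).
\end{split}
\end{equation}
This is the kernel of \cite{ST}, where it is written in terms of $\rho=s-1$ and $\tau=s+1$.

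The mass, the energy and the entropy of $f$ are
\[
M\eqdef\int_{\R^3}f\,dp,\qquad E\eqdef\int_{\R^3}\pZ f\,dp,\qquad H\eqdef\int_{\R^3}f\ln f\,dp .
\]
Formally $M$ and $E$ are constant in time, and $\frac{d}{dt}H=-D(f)$. As in \cite[Section 2.3]{ST}, the entropy dissipation is defined by
\begin{equation}\label{dissipation}
D(f)\eqdef2\iint\Phi X\cdot X\,dq\,dp,\qquad X\eqdef(\nabla_p-\nabla_q)\sqrt{f(p)f(q)} .
\end{equation}
This formula has a pointwise meaning when $\sqrt f\in H^1_{\rm loc}$. For a general $f\in L^1$ we read it in the sense of distributions, as is done for the H-solutions of Villani \cite{V}. That is, on $\Omega\eqdef\{(p,q):p\ne q\}$ we set $D(f)=2\|\Phi^{1/2}X\|^2_{L^2(\Omega)}$ if the distribution $\Phi^{1/2}X$ belongs to $L^2(\Omega)$, and $D(f)=+\infty$ otherwise.

\subsection{Notation}
The velocities of two particles and their difference are
\[
v\eqdef\frac{p}{\pZ},\qquad w\eqdef\frac{q}{\qZ},\qquad z\eqdef v-w .
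\]
The map $p\mapsto v$ is a diffeomorphism of $\R^3$ onto the open unit ball, and $1-|v|^2=(\pZ)^{-2}$. Its Jacobian matrix $J(p)=(I-v\otimes v)/\pZ$ is symmetric, with eigenvalues $(\pZ)^{-1}$, $(\pZ)^{-1}$ and $(\pZ)^{-3}$. Hence
\begin{equation}\label{jacobian}
0\le J(p)\le I,\qquad dv=(\pZ)^{-5}\,dp .
\end{equation}
We write $g\eqdef\sqrt f$ and $\overline H(f)\eqdef\int f|\ln f|\,dp$. Double integrals are over $\R^3\times\R^3$.

\subsection{Main result}
We will prove the following form of the entropy dissipation estimate.

\begin{theorem}\label{main}
Let $f\ge0$ satisfy $M>0$, $E<\infty$ and $\overline H(f)<\infty$. Then
\begin{equation}\label{estimate}
\int_{\R^3}|\nabla\sqrt{f}|^2\,dp\ \le\ \pi e\,\Big(\frac EM\Big)^{5}e^{H/M}\,\Big(\frac{D(f)}{M^2}+3\Big).
\end{equation}
In particular, $D(f)<\infty$ implies $\sqrt f\in H^1(\R^3)$.
\end{theorem}

The main theorem of Strain and Taskovi\'c \cite[Theorem 1]{ST} asserts that
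\[
\int_{\R^3}|\nabla\sqrt f|^2\,dp\le C\,(D(f)+1),
\]
where $C$ depends explicitly on the mass, the momentum, the energy and an upper bound for $\overline H(f)$. Since $H\le\overline H(f)$, this is contained in \eqref{estimate}. The momentum is not needed.

\subsection{The literature}
We begin with the relativistic equation. Lemou \cite{L} analyzed the linearized operator in 2000, and in 2004 Strain and Guo \cite{SG} constructed global solutions of the Landau--Maxwell system near equilibrium. In 2018 Strain and Taskovi\'c \cite{ST} proved the entropy dissipation estimate, and deduced from it the existence of weak solutions and the propagation of moments. Their proof diagonalizes $S$, derives a $3\times3$ linear system for $\nabla f/f$, and solves it by Cramer's rule. Its longest step is a lower bound on the determinant of this system. We know of no other proof of their theorem. Later work includes the uniqueness of bounded solutions, by Strain and Wang \cite{SW}, and conditional regularity for the inhomogeneous equation, by Henderson, Snelson, Tarfulea and Taskovi\'c \cite{HSTT}.

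For the classical equation, Desvillettes and Villani \cite{DV} bounded the Fisher information by the entropy dissipation in 2000. They treated kernels that dominate the kernel $|z|^2I-z\otimes z$ of Maxwellian molecules, by reducing to that case. The Coulomb kernel is not of this type. It was handled in 2015 by Desvillettes \cite{D15}, with a weight, and \cite{ST} follows his method. Golse, Imbert, Ji and Vasseur \cite[Proposition 2.2]{GIJV} simplified the proof of Desvillettes' estimate; see also Ji \cite{Ji}. They cut off the singularity of the kernel, expand the square, integrate the cross term by parts, and apply a lower bound for the truncated diffusion matrix. A short argument for hard potentials, valid when the dissipation is small, is given in \cite{D24}.

\subsection{Overview of the proof}
The new observation is that the relativistic Coulomb kernel, unlike the classical one, does dominate a Maxwellian kernel, provided that the latter is evaluated at the velocities:
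\[
\Phi(p,q)\ \ge\ \tfrac12\big(|z|^2I-z\otimes z\big).
\]
The right side is a polynomial in the bounded variables $v$ and $w$. We replace $\Phi$ by it at the outset. Thus we never differentiate $\Phi$, cut off its singularity, or split the domain of integration.

We then expand the square in \eqref{dissipation}, as in \cite{GIJV,Ji}. The cross term is at most $3M^2$. The diagonal terms involve the moment of inertia of the velocity distribution about a line, and we bound this from below by Shannon's classical comparison with a Gaussian. That comparison takes the place of the determinant estimate of \cite{ST}.

Two further ingredients are borrowed. The intermediate inequality \eqref{S.lower} appears in \cite{ST}, where it is read off from the eigenvalues of $S$; here it comes from one scalar identity. To treat rough $f$ we integrate against an affine function of the second velocity, a device from \cite{DV,D15}. All of these steps are proved below.

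\subsection{Outline of the remainder of this article}
Section \ref{sec.structure} contains the pointwise bound on the kernel. In Section \ref{sec.estimate} we bound the moment of inertia and prove Theorem \ref{main}.

\section{Structure of the relativistic Landau kernel}\label{sec.structure}

This section is devoted to the comparison with Maxwellian molecules.

\begin{lemma}\label{lem.kernel}
For $p\ne q$ we have $s>1$ and $\Phi z=0$. Moreover
\begin{equation}\label{comparison}
\Phi\,\xi\cdot\xi\ \ge\ \tfrac12\,|z\times\xi|^2\qquad\text{for all }\xi\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|v|^2=1-(\pZ)^{-2}$, $|w|^2=1-(\qZ)^{-2}$ and $v\cdot w=1-s/(\pZ\qZ)$, we have
\begin{equation}\label{z.identity}
|z|^2=\frac{2s}{\pZ\qZ}-\frac1{(\pZ)^2}-\frac1{(\qZ)^2}\ \le\ \frac{2(s-1)}{\pZ\qZ}.
\end{equation}
In particular $s>1$. Next, from $p\cdot v=\pZ-1/\pZ$ and $q\cdot v=\qZ-s/\pZ$ we find
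\[
Sv=(s\qZ-\pZ)\,p+(s\pZ-\qZ)\,q .
\]
Both $S$ and the right side are unchanged when $p$ and $q$ are exchanged. So $Sv=Sw$, which is the classical fact that $Sz=0$.

As $S$ is symmetric, neither side of \eqref{comparison} changes when a multiple of $z$ is added to $\xi$. We may therefore assume that $\xi\perp z$. Then $v\cdot\xi$ and $w\cdot\xi$ have a common value $c$, so that $p\cdot\xi=c\pZ$ and $q\cdot\xi=c\qZ$. By \eqref{z.identity} the last bracket below equals $(\pZ\qZ)^2|z|^2\ge0$, and so
\begin{equation}\label{S.lower}
S\xi\cdot\xi=(s^2-1)|\xi|^2+c^2\big(2s\pZ\qZ-(\pZ)^2-(\qZ)^2\big)\ \ge\ (s^2-1)|\xi|^2 .
\end{equation}
Using \eqref{z.identity} once more, we conclude that
\[
\Phi\,\xi\cdot\xi\ \ge\ \frac{s^2\,|\xi|^2}{\pZ\qZ\sqrt{s^2-1}}\ \ge\ \frac{s\,|\xi|^2}{\pZ\qZ}\ \ge\ \tfrac12|z|^2|\xi|^2=\tfrac12|z\times\xi|^2 .\qedhere
\]
\end{proof}

\section{Entropy dissipation estimate}\label{sec.estimate}

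The energy and the entropy enter the proof only through the next lemma. It says that the velocities cannot concentrate near a line.

\begin{lemma}\label{lem.inertia}
Let $f$ be as in Theorem \ref{main}. For all $v,\xi\in\R^3$,
\[
\int_{\R^3}f(q)\,|(v-w)\times\xi|^2\,dq\ \ge\ \sigma|\xi|^2,\qquad
\sigma\eqdef\frac{M^2}{2\pi e}\Big(\frac ME\Big)^5e^{-H/M}.
\]
\end{lemma}

\begin{proof}
Take $|\xi|=1$ and call the integral $T$. It is positive because a line has measure zero. Let
\[
h(q)\eqdef(\qZ)^{-5}\exp\Big(-\frac MT\,|(v-w)\times\xi|^2\Big).
\]
We change variables to $w$ by \eqref{jacobian}, and enlarge the unit ball to the slab $|w\cdot\xi|<1$. The slab has width $2$, and the Gaussian integral in the two directions orthogonal to $\xi$ equals $\pi T/M$. Thus $\int h\,dq\le2\pi T/M$. Two applications of Jensen's inequality, for the probability measure $f\,dq/M$, give
\begin{align*}
\ln\frac{2\pi T}{M^2}\ \ge\ \frac1M\int_{\R^3}f\ln\frac hf\,dq
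&=-1-\frac HM-\frac5M\int_{\R^3}f\ln\qZ\,dq\\
&\ge-1-\frac HM-5\ln\frac EM .
\end{align*}
This is the inequality $T\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $D(f)<\infty$. We \emph{claim} that then
\begin{equation}\label{claim}
g\in H^1(\R^3).
\end{equation}
This qualitative fact only serves to justify the computation, and it is proved afterwards.

We have $X=g(q)\nabla g(p)-g(p)\nabla g(q)$ and $\nabla f=2g\nabla g\in L^1$. Put
\[
m^{ij}\eqdef|z|^2\delta_{ij}-z_iz_j,\qquad\text{so that}\qquad(z\times\xi)\cdot(z\times\eta)=m^{ij}\xi_i\eta_j .
\]
We apply Lemma \ref{lem.kernel}, expand the square, and use the symmetry in $p$ and $q$:
\begin{equation}\label{expansion}
\begin{split}
D(f)&\ge\iint|z\times X|^2\,dq\,dp\\
&=2\iint f(q)\,|z\times\nabla g(p)|^2\,dq\,dp-\frac12\iint m^{ij}\,\partial_{p_i}f(p)\,\partial_{q_j}f(q)\,dq\,dp .
\end{split}
\end{equation}
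Both integrals converge absolutely, since $|z|<2$. By Lemma \ref{lem.inertia} with $\xi=\nabla g(p)$, the first term is at least $2\sigma\|\nabla g\|_{L^2}^2$.

For the second term write $J=J(p)$ and $K=J(q)$. Then $\partial_{p_i}z_k=J_{ik}$ and $\partial_{q_j}z_k=-K_{jk}$. Hence
\[
\partial_{q_j}m^{ij}=z_i\tr K-K_{ik}z_k,\qquad
\partial_{p_i}\partial_{q_j}m^{ij}=\tr\big(J\,[(\tr K)I-K]\big).
\]
By \eqref{jacobian} we have $0\le J\le I$ and $0\le(\tr K)I-K\le2I$, so the last trace lies in $[0,6]$. Since $f\in W^{1,1}$, and $m^{ij}$ is bounded together with its derivatives, we may integrate by parts in $q$ and in $p$:
\[
\iint m^{ij}\,\partial_{p_i}f(p)\,\partial_{q_j}f(q)\,dq\,dp=\iint f(p)f(q)\,\partial_{p_i}\partial_{q_j}m^{ij}\,dq\,dp\le6M^2 .
\]
Now \eqref{expansion} yields
\[
2\sigma\|\nabla g\|_{L^2}^2\le D(f)+3M^2,
\]
which is \eqref{estimate}.
\end{proof}

For $\sqrt f\in H^1$, which includes the weak solutions of \cite{ST} at almost every time, the proof is already complete. It remains to verify the claim when all we know is that $\Phi^{1/2}X\in L^2(\Omega)$.

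\begin{proof}[Proof of the claim in \eqref{claim}]
We first check that $z\times X\in L^2(\Omega)$. Let $\Pi=z\otimes z/|z|^2$. By Lemma \ref{lem.kernel}, the matrix $R\eqdef(\Phi+\Pi)^{1/2}$ is smooth and invertible on $\Omega$. So $\Phi^{1/2}=R-\Pi$ is smooth, and $R^{-1}\Phi^{1/2}=I-\Pi$. Therefore
\[
z\times X=z\times R^{-1}\big(\Phi^{1/2}X\big)
\]
as distributions on $\Omega$. This lies in $L^2(\Omega)$, because \eqref{comparison} and $\Phi\le R^2$ give $|z\times R^{-1}\eta|^2\le2|\eta|^2$ for every $\eta\in\R^3$.

Now take $0\le\phi\in C_c^\infty(\R^3)$ with $\int\phi g\,dq=1$. Set $\bar w=\int\phi g\,w\,dq$ and $y=w-\bar w$, so that $\int\phi g\,y\,dq=0$ and $z=(v-\bar w)-y$. Inserting $X=g(q)\nabla g(p)-g(p)\nabla g(q)$, we obtain
\begin{equation}\label{tested}
\int_{\R^3}\phi(q)\,y\times(z\times X)\,dq=A\nabla g(p)-b(p)\,g(p)
\end{equation}
as distributions in $p\in\R^3\setminus\supp\phi$. Here
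\[
A\eqdef\int_{\R^3}\phi g\,\big(|y|^2I-y\otimes y\big)\,dq,\qquad
b(p)\eqdef\int_{\R^3}\phi\,y\times\big((v-w)\times\nabla g(q)\big)\,dq,
\]
and the last integral denotes the action of the distribution $\nabla g$ on test functions. The constant matrix $A$ is positive definite, since $A\xi\cdot\xi=\int\phi g\,|y\times\xi|^2dq$ and a line has measure zero. The vector $b$ is an affine function of $v$, so it is bounded. The left side of \eqref{tested} is square integrable by the Cauchy--Schwarz inequality. Hence $\nabla g\in L^2(\R^3\setminus\supp\phi)$.

The support of $g$ contains two distinct points, so there are two such functions $\phi$ with disjoint supports. The complements of these supports form an open cover of $\R^3$, and \eqref{claim} follows.
\end{proof}

We close with two by-products of the proof.

\begin{remark}
Lemmas \ref{lem.kernel} and \ref{lem.inertia} together give the uniform ellipticity of the diffusion matrix \cite[Section 3.2]{ST}, with an explicit constant:
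\[
\int_{\R^3}\Phi(p,q)\,f(q)\,dq\ \ge\ \frac\sigma2\,I\qquad\text{for all }p\in\R^3 .
\]
\end{remark}

\begin{remark}
The weak solutions in \cite[Section 5]{ST} are constructed with the regularized kernels
\[
\Phi_\epsilon=\frac{s^2}{\pZ\qZ\sqrt{s^2-1+\epsilon^2}}\;\frac{S}{s^2-1}.
\]
For $0<\epsilon\le1$ we have $\sqrt{s^2-1+\epsilon^2}\le s$, so the proof of Lemma \ref{lem.kernel} applies to $\Phi_\epsilon$. Theorem \ref{main} therefore holds for the dissipation associated with each $\Phi_\epsilon$, with the same constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB}
S.~T. Beliaev and G.~I. Budker, \emph{Relativistic kinetic equation}, Dokl. Akad. Nauk SSSR \textbf{107} (1956), 807--810.

\bibitem{D15}
L.~Desvillettes, \emph{Entropy dissipation estimates for the Landau equation in the Coulomb case and applications}, J. Funct. Anal. \textbf{269} (2015), 1359--1403.

\bibitem{D24}
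L.~Desvillettes, \emph{Some remarks about the link between the Fisher information and Landau or Landau-Fermi-Dirac entropy dissipation}, arXiv:2401.02877.

\bibitem{DV}
L.~Desvillettes and C.~Villani, \emph{On the spatially homogeneous Landau equation for hard potentials. II. H-theorem and applications}, Comm. Partial Differential Equations \textbf{25} (2000), 261--298.

\bibitem{GIJV}
F.~Golse, C.~Imbert, S.~Ji, and A.~F. Vasseur, \emph{Local regularity for the space-homogeneous Landau equation with very soft potentials}, arXiv:2206.05155.

\bibitem{HSTT}
C.~Henderson, S.~Snelson, A.~Tarfulea, and M.~Taskovi\'c, \emph{Global regularity and decay estimates for the relativistic Landau equation}, arXiv:2505.12017.

\bibitem{Ji}
S.~Ji, \emph{Entropy dissipation estimates for the Landau equation with Coulomb potentials}, arXiv:2305.09841.

\bibitem{L}
M.~Lemou, \emph{Linearized quantum and relativistic Fokker-Planck-Landau equations}, Math. Methods Appl. Sci. \textbf{23} (2000), 1093--1119.

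\bibitem{LP}
E.~M. Lifshitz and L.~P. Pitaevskii, \emph{Physical Kinetics}, Pergamon Press, Oxford, 1981.

\bibitem{SG}
R.~M. Strain and Y.~Guo, \emph{Stability of the relativistic Maxwellian in a collisional plasma}, Comm. Math. Phys. \textbf{251} (2004), 263--320.

\bibitem{ST}
R.~M. Strain and M.~Taskovi\'c, \emph{Entropy dissipation estimates for the relativistic Landau equation, and applications}, J. Funct. Anal. \textbf{277} (2019), 1139--1201. Numbering refers to arXiv:1806.08720.

\bibitem{SW}
R.~M. Strain and Z.~Wang, \emph{Uniqueness of bounded solutions for the homogeneous relativistic Landau equation with Coulomb interactions}, arXiv:1903.05301.

\bibitem{V}
C.~Villani, \emph{On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations}, Arch. Rational Mech. Anal. \textbf{143} (1998), 273--307.

\end{thebibliography}

\end{document}
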